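\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ps}{{p_s^*}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\title[Harnack inequality for the fractional logarithmic $p$-Laplacian]{A short proof of the Harnack inequality for the fractional logarithmic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack inequality with tails and of the H\"older estimate that Biswas, Das and Sen obtained for the fractional logarithmic $p$-Laplacian. Both follow from one estimate for subsolutions, which is proved with one family of test functions on a fixed ball. There is no logarithmic lemma, no covering argument and no separate tail estimate. The only result quoted is the fractional Sobolev inequality. We also show by an example that the coefficient of the source term must in general depend on its integrability exponent.
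\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Problem setup and motivations}
Fix $p\in(1,\infty)$, $s\in(0,1)$ and a bounded open set $\Omega\subset\rd$, $d\ge1$. This paper concerns the equation
\begin{equation}\label{pde}
(-\Delta_p)^{s+\log}u=f\quad\text{in }\Omega,\qquad f\in L^q_{\mathrm{loc}}(\Omega).
\end{equation}
The operator is the derivative of $t\mapsto(-\Delta_p)^t$ at $t=s$. It was introduced by Bahrouni, Gouasmia, Hajaiej and Ouannasser \cite{BGHO}, following work of Chen, Chen and Hauer on $p=2$. Its kernel is
\[
K(\tau)=C_{d,s,p}\,\frac{B_{d,s,p}-p\log\tau}{\tau^{d+sp}},\qquad\tau>0,
\]
where $C_{d,s,p}>0$ normalizes $(-\Delta_p)^s$ and $B_{d,s,p}=\partial_s\log C_{d,s,p}$. We assume throughout that
\begin{equation}\label{standing}
B_{d,s,p}\ge0,\qquad d>sp,\qquad q>\frac d{sp}.
\end{equation}
The first condition holds in the range $s\in(0,s_0)$ considered in \cite{BDS}. It says that $K$ changes sign at a radius $\rho_0:=e^{B_{d,s,p}/p}\ge1$.

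Biswas, Das and Sen \cite{BDS} proved a Harnack inequality for \eqref{pde} by the scheme of Di Castro, Kuusi and Palatucci \cite{DKP1,DKP2}. Their proof combines a Caccioppoli inequality, two De Giorgi iterations, a logarithmic lemma, a tail estimate, the Krylov--Safonov covering lemma and an absorption argument over radii. A third De Giorgi iteration gives H\"older continuity. Our purpose is to replace these steps by a single estimate.

\subsection{Main results}
Write $J(a)=|a|^{p-2}a$ and $\ell(\tau)=1+|\log\tau|$. The space $W^{s+\log,p}(U)$ consists of the $u\in L^p(U)$ for which the first integral below is finite, and $L_{\log,p}(\rd)$ of the measurable $u$ for which the second is finite:
\[
\iint_{U\times U}\frac{(-\log|x-y|)_+}{|x-y|^{d+sp}}|u(x)-u(y)|^p\dd x\dd y,
\qquad
\int_{\rd}\frac{\ell(1+|y|)}{(1+|y|)^{d+sp}}|u(y)|^{p-1}\dd y.
\]

\begin{definition}[Weak solution]
We call $u\in W^{s+\log,p}_{\mathrm{loc}}(\Omega)\cap L_{\log,p}(\rd)$ a weak subsolution of \eqref{pde} if
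\begin{equation}\label{weak}
\iint_{\rd\times\rd}J(u(x)-u(y))(\varphi(x)-\varphi(y))K(|x-y|)\dd x\dd y\le\int_\Omega f\varphi\dd x
\end{equation}
for all $0\le\varphi\in W^{s+\log,p}(\rd)$ with compact support in $\Omega$. It is a weak solution if equality always holds.
\end{definition}

Up to factors bounded above and below in terms of $d,s,p$, the tails of \cite{BDS} are given by
\[
\Tail_\pm(u;x_0,R)^{p-1}=R^{sp}\int_{\rd\setminus B_R(x_0)}\frac{1+(\mp\log|y-x_0|)_+}{|y-x_0|^{d+sp}}|u(y)|^{p-1}\dd y,
\]
and by $\Tail_{\mathrm{mod}}$, for which the numerator is $\ell(|y-x_0|)$. Suprema, infima and oscillations are essential ones. Constants $c,C>0$ depend only on $d,s,p$, while $C_q$ may also depend on $q$.

\begin{theorem}[Harnack inequality with tails]\label{harnack}
Assume \eqref{standing}, and let $B_R(x_0)\subset\Omega$ with $R\le\frac12$. If $u$ is a weak solution of \eqref{pde} and $u\ge0$ in $B_R(x_0)$, then for $0<r\le R/2$,
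\begin{align*}
\sup_{B_r(x_0)}u\le C\inf_{B_r(x_0)}u
&+C\,\ell(r)^{-\frac1{p-1}}\Big(\frac rR\Big)^{\frac{sp}{p-1}}\big[\Tail_+(u_-;x_0,R)+\Tail_-(u_+;x_0,R)\big]\\
&+C_q\,\ell(r)^{-\frac1{p-1}}\Big(r^{sp-\frac dq}\|f\|_{L^q(B_R(x_0))}\Big)^{\frac1{p-1}}.
\end{align*}
\end{theorem}

\begin{remark}\label{compare}
(i) This contains \cite[Theorem 1.2]{BDS}. There $r\le R/16$, the supremum is over $B_{r/2}(x_0)$, and $\ell(R)$ and $R^{sp-d/q}$ stand in place of $\ell(r)$ and $r^{sp-d/q}$. The logarithm in the last term has the exponent $-\sigma/(p\sigma-1)$ for a certain $\sigma>1$. Each change weakens the inequality, since $\ell(r)\ge\ell(R)\ge1$ and $\sigma/(p\sigma-1)<1/(p-1)$.

(ii) In \cite{BDS} the constant is written $C(d,s,p)$ in all three terms. For the last term this has to be read with $q$ fixed: Section \ref{sec:example} shows that the inequality is otherwise false for $p\ge3$.
\end{remark}

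\begin{theorem}[H\"older regularity]\label{holder}
Assume \eqref{standing}. Every weak solution $u$ of \eqref{pde} is locally H\"older continuous. There is $\alpha=\alpha(d,s,p,q)\in\big(0,\frac{sp-d/q}{p-1}\big)$ such that, if $B_R(x_0)\subset\Omega$, $R\le\frac12$ and $0<r\le R/2$, then
\[
\osc_{B_r(x_0)}u\le C_q\Big(\frac rR\Big)^\alpha
\bigg(\frac1{R^d}\int_{B_R(x_0)}|u|^{p-1}\dd x+\frac{\Tail_{\mathrm{mod}}(u;x_0,\frac R2)^{p-1}+R^{sp-\frac dq}\|f\|_{L^q(B_R(x_0))}}{\ell(R)}\bigg)^{\frac1{p-1}}.
\]
\end{theorem}

By Jensen's inequality and Remark \ref{compare}(i), this contains \cite[Theorem 1.4]{BDS}, which has the $L^{p\sigma}$ mean of $u$ on the right.

\subsection{Related works}
For nonnegative kernels, Harnack and H\"older estimates were proved in \cite{DKP1,DKP2,Coz}, and for kernels of general order by Ok and Song \cite{OS}. The nonlocal energy inequality contains a favourable term that couples the positive and negative parts of a subsolution. Its use goes back to Caffarelli, Chan and Vasseur \cite{CCV} and Cozzi \cite{Coz}, and we rely on it too.

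Several shortcuts are known for positive kernels. Weak Harnack inequalities without logarithmic or covering lemmas were proved by Iannizzotto, Mosconi and Squassina \cite{IMS} and by Prasad \cite{P1}. Alternative proofs of H\"older continuity are given in \cite{APT,CDI}. Recently Prasad \cite{P2} obtained the full Harnack inequality for $p\ge2$ by a comparison argument. Like ours, it passes through weighted $L^{p-1}$ moments. It takes local boundedness, a modulus of continuity and a De Giorgi lemma as inputs, whereas we need no prior regularity.

We borrow four further devices. Comparing $u$ with a negative power of the distance to a sphere is an idea from Krylov--Safonov theory. Caffarelli and Silvestre \cite[Theorem 5.1]{CS} used it to bound viscosity subsolutions by a weighted $L^1$ norm. High powers of a fixed cut-off are familiar from local equations, see \cite[Chapter 4]{HL}. The level set argument is Stampacchia's \cite{St}, and the last step towards Theorem \ref{holder} is a form of Widman's hole filling \cite{W}. Our contribution is to combine these into Lemma \ref{cacc} and Proposition \ref{key}, which give both halves of the Harnack inequality at once and allow the kernel to change sign.

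\subsection{Strategy of the proof}\leavevmode

\smallskip
\textbf{$\bullet$ One estimate, used twice.} Split a weighted integral of $|u|^{p-1}$ over $\rd$ as $P+N$, where $N$ collects the points at which $u$ and the kernel have definitely opposite signs. For a subsolution with $\sup_{B_r}u\ge0$, we show that $P$ and $f$ control both $\sup_{B_r}u$ and $N$. Applying this to $\inf_{B_r}u-u$ and to its negative gives Theorem \ref{harnack}.

\smallskip
\textbf{$\bullet$ Cut off first, then truncate.} We use the level sets of $\eta u$, where $\eta$ is a high power of the distance $\delta$ to the boundary of a fixed ball. On these sets a high power of $1/\delta$ is dominated by $u^{p-1}$. So the error made by the cut-off behaves like a subcritical potential whose norm is controlled by $P$, and the ball never has to shrink.

\smallskip
\textbf{$\bullet$ Small level sets disappear.} It follows that $\eta u\le2t$ as soon as $\{\eta u>t\}$ has small measure. For large $t$ this bounds $u$. For $t$ below half the supremum it shows that $\{\eta u>t\}$ is not small, and then the favourable term bounds $N$.

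\subsection{Outline}
Section \ref{sec:prelim} records elementary bounds for the kernel, and Section \ref{sec:key} proves the main estimate. The two theorems are deduced in Sections \ref{sec:harnack} and \ref{sec:holder}. Section \ref{sec:example} only serves to justify Remark \ref{compare}(ii).

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} We take $x_0=0$ and write $B_r=B_r(0)$, $a_\pm=\max\{\pm a,0\}$ and $\ps=dp/(d-sp)$. The relation $X\lesssim Y$ means $X\le CY$. Norms of $f$ are assumed finite, since otherwise there is nothing to prove.

\smallskip
The fractional Sobolev inequality \cite[Theorem 6.5]{DPV} states that, for $d>sp$ and every measurable $z$ with compact support,
\begin{equation}\label{sobolev}
\|z\|_{L^\ps(\rd)}^p\lesssim\iint_{\rd\times\rd}\frac{|z(x)-z(y)|^p}{|x-y|^{d+sp}}\dd x\dd y.
\end{equation}

Put $Q(\tau)=\ell(\tau)\tau^{-d-sp}$. This function is decreasing, and $Q(\tau\tau')\le Q(\tau)Q(\tau')$ because the same holds for $\ell$. Since $K(\tau)=pC_{d,s,p}\log(\rho_0/\tau)\tau^{-d-sp}$ with $\rho_0\ge1$,
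\begin{equation}\label{KQ}
|K|\lesssim Q\ \text{ on }(0,\infty),\qquad K\gtrsim Q\ \text{ on }(0,\tfrac78],\qquad -K\gtrsim Q\ \text{ on }[\tfrac32\rho_0,\infty).
\end{equation}
For $0<r\le\frac14$ define
\begin{gather*}
\mathrm{d}\omega_r=\frac{r^{sp}}{\ell(r)}\,Q(\max\{r,|y|\})\dd y,\qquad
F_r=\frac{r^{sp-d/q}}{\ell(r)}\|f\|_{L^q(B_{2r})},\\
P_r(u)=\int_{B_{2\rho_0}}u_+^{p-1}\dd\omega_r+\int_{\rd\setminus B_{1/2}}u_-^{p-1}\dd\omega_r.
\end{gather*}
The next lemma describes $K$ and $\omega_r$ after the dilation that takes $B_r$ to $B_1$.

\begin{lemma}[Rescaled kernel]\label{kernel}
For $0<r\le\frac14$ let
\[
k(h)=\frac{K(r|h|)}{Q(r)},\quad w(y)=\frac{Q(r\max\{1,|y|\})}{Q(r)},\quad D_+=\{r|y|<\tfrac12\},\quad D_-=\{r|y|\ge2\rho_0\}.
\]
Then $\omega_r(\rd)=\int w\lesssim1$, and $w\gtrsim1$ on $B_{3/2}\subset D_+$. Moreover, for $x\in B_{3/2}$,
\begin{gather}
|k(h)|\lesssim Q(|h|)\ \text{ for all }h,\qquad k(h)\gtrsim|h|^{-d-sp}\ \text{ for }|h|\le3,\label{k1}\\
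\pm k(x-y)\gtrsim w(y)\ \text{ for }y\in D_\pm,\label{k2}\\
|k(x-y)|\lesssim\min\{1,|x-y|\}^{-d-p}\,w(y)\ \text{ for all }y.\label{k3}
\end{gather}
\end{lemma}

\begin{proof}
The claims on $w$ and the first part of \eqref{k1} follow from $1/Q(1/\tau)\le Q(r\tau)/Q(r)\le Q(\tau)$. If $|h|\le3$, then $r|h|\le\frac34$ and $\ell(r|h|)\ge\ell(3r)\gtrsim\ell(r)$, so \eqref{KQ} gives the second part.

With $\tau=\min\{1,|x-y|\}$ we have $\frac\tau3\max\{1,|y|\}\le|x-y|\le3\max\{1,|y|\}$. Hence
\[
\frac{w(y)}{Q(1/3)}\le\frac{Q(r|x-y|)}{Q(r)}\le Q(\tau/3)\,w(y)\lesssim\tau^{-d-p}w(y).
\]
Also $r|x-y|\le\frac78$ for $y\in D_+$, and $r|x-y|\ge\frac32\rho_0$ for $y\in D_-$. Now \eqref{KQ} gives \eqref{k2} and \eqref{k3}.
\end{proof}

Because $\omega_r$ has bounded mass,
\begin{equation}\label{shift}
P_r(u+a)\lesssim P_r(u)+|a|^{p-1}\qquad\text{for }a\in\mathbb R.
\end{equation}

\section{Caccioppoli inequality and the main estimate}\label{sec:key}

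In this section $u$ is a weak subsolution of \eqref{pde}, $B_{2r}\subset\Omega$ and $r\le\frac14$. We pass to the functions $u(rx)$ and $r^{sp}\ell(r)^{-1}f(rx)$ and keep the names $u$ and $f$. They satisfy \eqref{weak} in $B_2$ with the kernel $k(x-y)$. The measure $\omega_r$ becomes $w\dd y$, and $F_r$ becomes $\|f\|_{L^q(B_2)}$. Set
\[
G=(D_+\cap\{u<0\})\cup(D_-\cap\{u>0\}),\qquad
N=\int_G|u|^{p-1}w\dd y,\qquad P=\int_{G^c}|u|^{p-1}w\dd y.
\]
Both integrals are finite, and $P$ is the quantity $P_r(u)$ of the original function.

We fix the cut-off
\[
\delta(x)=(3-2|x|)_+,\qquad\eta=\delta^{\frac\gamma{p-1}},\qquad\gamma=\frac{d+p}s.
\]
Note that $\gamma>d+p$, $\gamma>d/s$, $\delta\le3$, and $\eta\ge1$ on $B_1$. For $t>0$ put
\[
v=\eta u,\qquad E_t=\{v>t\}\subset B_{3/2},\qquad z_t=(v-t)_+.
\]

\begin{lemma}[Caccioppoli inequality]\label{cacc}
For every $t>0$ we have $z_t\in L^\ps(\rd)$ and
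\begin{equation}\label{energy}
\|z_t\|_{L^\ps}^p+N\int\delta^\gamma z_t\dd x\lesssim\int_{E_t}\Big(\frac v\delta\Big)^p\dd x+\int(P+|f|)\,z_t\dd x.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=z_t$ and $\varphi=\eta^{p-1}z=\delta^\gamma z$. The functions $\eta$ and $\delta^\gamma$ are Lipschitz and supported in $\overline{B_{3/2}}$. So $z$ and $\varphi$ lie in $W^{s+\log,p}(\rd)\subset W^{s,p}(\rd)$, and $\varphi$ is an admissible test function. The functions
\[
g=(v/\delta)^p\,\one_{E_t},\qquad\Lambda(h)=\min\{1,|h|\}^p\,Q(|h|)
\]
are integrable, the first because $\eta\lesssim\delta$. We claim that, for suitable $c$ and $C$,
\begin{equation}\label{pointwise}
J(u(x)-u(y))(\varphi(x)-\varphi(y))\,k(x-y)\ge c\,\frac{|z(x)-z(y)|^p}{|x-y|^{d+sp}}+H(x,y)+H(y,x),
\end{equation}
where
\[
H(x,y)=\big[c\,\varphi(x)\one_G(y)-Cz(x)\one_{G^c}(y)\big]|u(y)|^{p-1}w(y)-Cg(x)\Lambda(x-y).
\]
Integrating \eqref{pointwise} and using \eqref{weak}, \eqref{sobolev} and $\varphi\lesssim z$ gives \eqref{energy}. It remains to prove the claim.

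\smallskip
\noindent\textbf{Case 1:} $|x-y|\ge\min\{\delta(x),\delta(y)\}$. Since $\delta$ is $2$-Lipschitz,
\begin{equation}\label{far}
\delta(x),\,\delta(y)\le3\min\{1,|x-y|\}.
\end{equation}
As $z^p\le g\delta^p$, the first term on the right of \eqref{pointwise} is $\lesssim(g(x)+g(y))\Lambda(x-y)$, and it is absorbed by enlarging $C$. By symmetry it is then enough to show that
\begin{equation}\label{half}
\varphi(x)J(u(x)-u(y))\,k(x-y)\ge H(x,y).
\end{equation}
Both sides vanish unless $x\in E_t$, so let $x\in E_t$. If $y\in G$, then $u(y)$ and $k=k(x-y)$ have opposite signs by \eqref{k2}. Therefore
\[
J(u(x)-u(y))\,k\ge J(|u(y)|-u(x))\,|k|\ge\big(2^{1-p}|u(y)|^{p-1}-2u(x)^{p-1}\big)|k|,
\]
where the last step is checked separately for $|u(y)|\ge2u(x)$ and $|u(y)|<2u(x)$. If $y\notin G$, we use
\[
J(u(x)-u(y))\,k\ge-C\big(|u(y)|^{p-1}+u(x)^{p-1}\big)|k|.
\]
Multiply by $\varphi(x)$. Then \eqref{half} follows, because \eqref{k1}--\eqref{k3} and \eqref{far} give $|k|\gtrsim w(y)$ for $y\in G$ and
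\begin{gather*}
\varphi(x)|k|\lesssim z(x)\delta(x)^{\gamma-d-p}w(y)\lesssim z(x)w(y),\\
\varphi(x)u(x)^{p-1}|k|\le v(x)^p|k|\lesssim g(x)\Lambda(x-y).
\end{gather*}

\smallskip
\noindent\textbf{Case 2:} $|x-y|<\min\{\delta(x),\delta(y)\}$. Now $x,y\in B_{3/2}\subset D_+$. Thus $k(x-y)$ is at least a constant times each of $|x-y|^{-d-sp}$ and $w(y)$, and $|x-y|^pk(x-y)\lesssim\Lambda(x-y)$. By symmetry assume $v(x)\ge v(y)$. We may also assume $v(x)>t$, since otherwise all terms vanish. In particular $x\notin G$. Put
\[
I=J(u(x)-u(y))(\varphi(x)-\varphi(y)),\qquad\zeta=z(x)-z(y)\ge0.
\]

If $u(y)<0$, then $I=(u(x)+|u(y)|)^{p-1}\varphi(x)$. This is at least $\zeta^p$ and at least $\varphi(x)|u(y)|^{p-1}$. Averaging the two bounds gives \eqref{pointwise}.

If $u(y)\ge0$, then $y\notin G$, and it suffices to prove
\begin{equation}\label{near}
I\ge(\zeta/2)^p-Cg(x)|x-y|^p.
\end{equation}
With $\theta=\eta(y)/\eta(x)$ we have
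\[
I=J\big(v(x)-\theta^{-1}v(y)\big)\big(z(x)-\theta^{p-1}z(y)\big).
\]
The ratio $\delta(y)/\delta(x)$ lies in $[\frac13,3]$ and differs from $1$ by at most $2|x-y|/\delta(x)$. Since $0\le z(y)\le v(y)\le v(x)$, it follows that
\[
I=J\big(v(x)-v(y)+e_1\big)(\zeta+e_2),\qquad|e_1|,|e_2|\le e:=C\,\frac{v(x)}{\delta(x)}\,|x-y|.
\]
If $z(y)>0$, then $v(x)-v(y)=\zeta$. If $z(y)=0$, then $v(x)-v(y)\ge\zeta$ and $e_2=0$. In both cases $I\ge J(\zeta+e_1)(\zeta+e_2)$. This product is at least $(\zeta/2)^p$ when $\zeta\ge2e$, and at least $-(3e)^p$ when $\zeta<2e$. Hence $I\ge(\zeta/2)^p-(1+3^p)e^p$, which is \eqref{near}.
\end{proof}

We state the main estimate in the original variables.

\begin{proposition}[Main estimate]\label{key}
Let $B_{2r}\subset\Omega$ with $r\le\frac14$, and let $u$ be a weak subsolution of \eqref{pde} with $\sup_{B_r}u\in[0,\infty]$. Then
\[
\Big(\sup_{B_r}u\Big)^{p-1}+\int_{\rd}|u|^{p-1}\dd\omega_r\le CP_r(u)+C_qF_r.
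\]
\end{proposition}

\begin{proof}
Rescale as above, and let $\varepsilon=\varepsilon(d,s,p,q)\in(0,1]$ be the number chosen in Step 1. By homogeneity it suffices to bound the left side by $C$ when $P\le1$ and $\|f\|_{L^q(B_2)}\le\varepsilon^{p-1}$. By \eqref{shift} and $\int w\lesssim1$, we may replace $u$ by $u+5$. We then have
\[
P\lesssim1,\qquad\sup v\ge5,
\]
and must prove $\sup v\lesssim1$ and $N\lesssim1$.

Let $t\ge1$. On $E_t$ we have $\delta^{-\gamma}=\eta^{1-p}\le(u/t)^{p-1}$ and $w\gtrsim1$, and $E_t$ does not meet $G$. Hence
\begin{equation}\label{potential}
|E_t|\lesssim\int_{E_t}\delta^{-\gamma}\dd x\lesssim t^{1-p}.
\end{equation}
Also $Pz_t\lesssim v\lesssim(v/\delta)^p$ on $E_t$, so $P$ can be dropped from \eqref{energy}.

\smallskip
\noindent\textbf{Step 1} (small level sets). We find $\mu_0=\mu_0(d,s,p)>0$ such that
\begin{equation}\label{small}
t\ge1\ \text{ and }\ |E_t|\le\mu_0\quad\Longrightarrow\quad\sup v\le2t.
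\end{equation}
Consider the positive exponents
\[
a=\frac sd-\frac1\gamma,\qquad b=\frac1{p-1}\Big(\frac{sp}d-\frac1q\Big).
\]
Suppose $\mu=|E_t|>0$, and put $Z=\mu^{-1/\ps}\|z_t\|_{L^\ps}$. Since $\frac1p=\frac1\gamma+\frac1{\ps}+a$, H\"older's inequality and \eqref{potential} give
\[
\|v/\delta\|_{L^p(E_t)}\lesssim\mu^{a+1/\ps}(Z+t),\qquad\int|f|z_t\dd x\le\varepsilon^{p-1}\mu^{1-1/q}Z.
\]
Dividing \eqref{energy} by $\mu^{p/\ps}$, we get $Z^p\lesssim\mu^{ap}(Z+t)^p+(\varepsilon\mu^b)^{p-1}Z$. If $\mu\le\mu_0$ and $\mu_0$ is small, this yields
\[
Z\le C_0(t\mu^a+\varepsilon\mu^b),\qquad C_0=C_0(d,s,p).
\]
On the other hand, $|E_{t+2Z}|\le\mu/2$ by Chebyshev's inequality.

Let $\mu_j=2^{-j}\mu_0$ and $h_j=2C_0(2\mu_j^a+\varepsilon\mu_j^b)$. Choose first $\mu_0$ and then $\varepsilon$ so small that $\sum_{j\ge0}h_j\le1$. Given $t$ as in \eqref{small}, define $t_0=t$ and $t_{j+1}=t_j+th_j$, so that $t_j\le2t$. The last two estimates, applied at the level $t_j$, show that $|E_{t_j}|\le\mu_j$ implies $|E_{t_{j+1}}|\le\mu_{j+1}$. Hence $|E_{2t}|=0$, which proves \eqref{small}.

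\smallskip
\noindent\textbf{Step 2} (the two bounds). By \eqref{potential}, $|E_t|\le\mu_0$ for some $t=t(d,s,p)\ge1$. So \eqref{small} gives $\sup v\lesssim1$.

Since $\sup v>4$, \eqref{small} also gives $|E_2|>\mu_0$. As $z_1\ge1$ on $E_2$, the Cauchy--Schwarz inequality and \eqref{potential} yield
\[
\mu_0^2\le\int_{E_2}\delta^{-\gamma}\dd x\int_{E_2}\delta^\gamma\dd x\lesssim\int\delta^\gamma z_1\dd x.
\]
Now use \eqref{energy} with $t=1$, together with $\sup v\lesssim1$, $\delta^{-p}\lesssim\delta^{-\gamma}$ and \eqref{potential}:
\[
N\lesssim\int_{E_1}\delta^{-p}\dd x+\int_{E_1}|f|\dd x\lesssim1.\qedhere
\]
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

Let $u$ be a weak solution, $B_{2r}\subset\Omega$ and $r\le\frac14$. For every constant $a$, the functions $\pm(u-a)$ are subsolutions with right-hand sides $\pm f$. Proposition \ref{key}, applied to $u$ or $-u$, gives
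\begin{equation}\label{bounded}
\sup_{B_r}|u|^{p-1}\le C\int_{\rd}|u|^{p-1}\dd\omega_r+C_qF_r.
\end{equation}
In particular $m_r:=\inf_{B_r}u$ is finite. Both $u-m_r$ and $m_r-u$ have nonnegative supremum on $B_r$. Applying Proposition \ref{key} to the first and then to the second, we obtain
\begin{equation}\label{osc}
\Big(\osc_{B_r}u\Big)^{p-1}\le C\int_{\rd}|u-m_r|^{p-1}\dd\omega_r+C_qF_r\le CP_r(m_r-u)+C_qF_r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{harnack}]
Since $u\ge0$ in $B_R$, \eqref{shift} gives
\[
P_r(m_r-u)\lesssim m_r^{p-1}+\frac{r^{sp}}{\ell(r)}\bigg(\int_{B_{2\rho_0}\setminus B_R}u_-^{p-1}Q(|y|)\dd y+\int_{\rd\setminus B_{1/2}}u_+^{p-1}Q(|y|)\dd y\bigg).
\]
In the first integral $\ell(|y|)\lesssim1+(-\log|y|)_+$, and in the second $\ell(|y|)\lesssim1+(\log|y|)_+$. As $R\le\frac12$, their sum is at most
\[
CR^{-sp}\big[\Tail_+(u_-;0,R)^{p-1}+\Tail_-(u_+;0,R)^{p-1}\big].
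\]
Insert this in \eqref{osc}, take the $(p-1)$-th root and add $m_r$.
\end{proof}

\section{H\"older continuity}\label{sec:holder}

\begin{proof}[Proof of Theorem \ref{holder}]
Let $\kappa=\frac{sp-d/q}{p-1}$. For $r\le R/2$ put
\[
O(r)=\osc_{B_r}u,\qquad A(r)=\big(P_r(m_r-u)+F_r\big)^{\frac1{p-1}}.
\]
By \eqref{osc}, $O\le C_qA$. Let $0<\lambda<1$. Then $F_{\lambda r}\le\lambda^{sp-d/q}F_r$. Moreover $P_{\lambda r}(m_r-u)\le\lambda^{sp}P_r(m_r-u)$, because $B_r$ contributes to neither side and $\omega_{\lambda r}\le\lambda^{sp}\omega_r$ outside $B_r$. Since $0\le m_{\lambda r}-m_r\le O(r)-O(\lambda r)$, \eqref{shift} gives
\[
A(\lambda r)\le C_1\big(O(r)-O(\lambda r)\big)+C_1\lambda^\kappa A(r),\qquad C_1=C_1(d,s,p).
\]
Fix $\lambda$ with $C_1\lambda^\kappa\le\frac12$, and set $\Phi=A+C_1O$. As $\Phi\le C_qA$,
\[
\Phi(\lambda r)\le\Phi(r)-\tfrac12A(r)\le\lambda^\alpha\Phi(r)
\]
for a small $\alpha=\alpha(d,s,p,q)\in(0,\kappa)$. Iterating, and using that $O$ is nondecreasing, we get $O(r)\le C_q(r/R)^\alpha A(R/2)$. Finally, \eqref{shift} and \eqref{bounded} give
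\[
A(R/2)^{p-1}\le C\int_{\rd}|u|^{p-1}\dd\omega_{R/2}+C_qF_{R/2}.
\]
Splitting this integral at $|y|=R/2$ gives the stated estimate. For fixed small $R$, the bracket in that estimate is locally bounded in $x_0$. So $u$ has a locally H\"older continuous representative.
\end{proof}

\begin{remark}
As in \cite{BDS}, both theorems extend to $d\le sp$ and $q>1$, with all constants now depending on $q$. Choose $s'$ with $d/q<s'p<d$, and replace $s$ by $s'$ in the definitions of $\ps$, $\gamma$, $a$ and $b$. The $W^{s',p}$ seminorm of $z_t$ is controlled by its $W^{s,p}$ norm, and $\|z_t\|_{L^p}^p\lesssim\int g$. So Lemma \ref{cacc} still holds, and the rest is unchanged.
\end{remark}

\section{A counterexample}\label{sec:example}

\begin{proposition}
Let $p\ge3$ and $d>sp$. Theorem \ref{harnack} does not hold with all constants independent of $q>d/(sp)$, even in the weaker form described in Remark \ref{compare}(i).
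\end{proposition}

\begin{proof}
Take $\Omega=B_1$, $R=\frac12$ and $r=\frac1{32}$. For $L\ge2$ let $\varrho(x)=(|x|^2+e^{-2L})^{1/2}$ and $u=-\log\varrho$. Then $u$ is smooth, $u\ge0$ in $B_R$, and $u(0)=L$. The infimum over $B_r$ and both tails are bounded independently of $L$.

Fix $x$, write $\varrho=\varrho(x)$, and let $\xi=(x,e^{-L})/\varrho$, a unit vector in $\mathbb R^{d+1}$. Then
\[
u(x)-u(x+\varrho h)=\log|\xi+(h,0)|=:\psi(h).
\]
For $|h|\le\frac12$ we have $|\psi(h)|\lesssim|h|$ and $|\psi(h)+\psi(-h)|\lesssim|h|^2$, so $|J(\psi(h))+J(\psi(-h))|\lesssim|h|^p$. For all $h$ we have $\log\big||h|-1\big|\le\psi(h)\le\log(1+|h|)$. Thus $|J(\psi(h))+J(\psi(-h))|\,Q(|h|)$ has an integrable majorant independent of $x$ and $L$. By symmetrization and dominated convergence, $u$ is a weak solution with
\[
f(x)=\varrho^d\int_{\rd}\big[J(\psi(h))+J(\psi(-h))\big]K(\varrho|h|)\dd h.
\]
Since $|K(\varrho|h|)|\lesssim Q(\varrho)Q(|h|)$, we have $|f|\lesssim L\varrho^{-sp}$ in $B_1$. So $f$ is bounded, and $\|f\|_{L^{d/(sp)}(B_R)}\lesssim L^{1+sp/d}$.

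If the constants were independent of $q$, letting $q\downarrow d/(sp)$ would give $L^{p-1}\lesssim1+L^{1+sp/d}$. This fails for large $L$, because $p-1\ge2>1+sp/d$.
\end{proof}

\end{document}
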